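\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Tpriv}{\hat T_{\mathrm{priv}}}

\title{Sharp Minimax Rates for the Private Estimation\\ of Smooth Transport Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
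\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax risk of estimating an $\alpha$-smooth optimal transport map on $[0,1]^d$ from $n$ samples under differential privacy. The source density is bounded above and below, and neither density is assumed to be smooth. Under $\epsilon$-differential privacy, the squared $L^2$ risk is of order
$n^{-\frac{2\alpha}{2\alpha-2+d}}+(n\epsilon)^{-\frac{2\alpha}{\alpha-1+d}}$ for $d\ge3$,
$\frac{\ln n}{n}+(n\epsilon)^{-\frac{2\alpha}{\alpha+1}}$ for $d=2$, and
$\frac1n+\frac{\ln^3(n\epsilon)}{(n\epsilon)^2}$ for $d=1$.
The privacy term conjectured by Lalanne, Iutzeler, Loubes and Chhor is therefore exact for $d\ge2$, and too small by a cubic logarithm for $d=1$. We also obtain the exact rates under $(\epsilon,\delta)$-privacy for every $\delta$, under local privacy, and without privacy. All of them are attained by one pass of projected noisy gradient descent on the semi-dual problem.
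\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be probability measures on $\R^d$. The optimal transport map from $P$ to $Q$ is the solution of Monge's problem
\begin{equation}
T_0\in\operatorname*{argmin}_{T:\ T_\#P=Q}\ \int\|T(x)-x\|^2\,dP(x).
\end{equation}
We wish to estimate it from two independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$, while protecting each observation in the sense of differential privacy (DP) \citep{DMNS}.

We work in the model of \citet{HR}. There, $T_0$ is the gradient of a strongly convex potential and has H\"older regularity $\alpha>1$, whereas the density of $P$ is only bounded above and below. In this model, \citet{LILC} showed that the minimax squared $L^2(P)$ risk under $\epsilon$-DP lies between
\begin{equation}\label{eq:old}
n^{-1}\vee n^{-\frac{2\alpha}{2\alpha-2+d}}\vee(n\epsilon)^{-\frac{2\alpha}{\alpha-1+d}}
\qquad\text{and}\qquad
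n^{-1}\vee n^{-\frac{2\alpha}{2\alpha-2+d}}\vee(n\epsilon)^{-\frac{2\alpha}{2\alpha+d}},
\end{equation}
the latter up to logarithms, and they conjectured that the lower bound is the correct one. \citet{LRIL} later reached its exponent in a different model, where both densities are smooth and can be estimated separately. A smooth map may however link two very irregular densities, and estimating them is then of little help. This article finds the exact rate in the original model, logarithms included.

\subsection{Contributions}

For $0<\epsilon\le1$ and $0\le\delta\le\epsilon$, let $L=\ln(e+n\epsilon)$ and $\ell=L\wedge\ln(e\epsilon/\delta)$, so that $\ell=L$ when $\delta=0$. Define
\begin{equation}\label{eq:rates}
r_n=\begin{cases}
1/n & d=1,\\
\ln(en)/n & d=2,\\
n^{-\frac{2\alpha}{2\alpha-2+d}} & d\ge3,
\end{cases}
\qquad\qquad
\pi_{n,\epsilon,\delta}=\begin{cases}
\dfrac{L^2\ell}{(n\epsilon)^2} & d=1,\\[3mm]
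(n\epsilon)^{-\frac{2\alpha}{\alpha-1+d}} & d\ge2.
\end{cases}
\end{equation}
Our main result (Corollary~\ref{cor:main}) is that the minimax risk under $(\epsilon,\delta)$-DP is of order $1\wedge(r_n+\pi_{n,\epsilon,\delta})$, for every $d\ge1$ and every $\alpha>1$.
\begin{itemize}
\item \textbf{An Optimal Private Estimator.} Sections~\ref{sec:estimator} and~\ref{sec:upper} give an estimator that attains this rate without any smoothness of the densities. It reads each observation at most once and needs no covering of the set of potentials.
\item \textbf{Sharp Lower Bounds.} Section~\ref{sec:lower} shows that every logarithm in \eqref{eq:rates} is necessary. As a by-product, the non-private rate is exactly $r_n$, which closes the logarithmic gap in \citet{HR}.
\item \textbf{Local Privacy.} Section~\ref{sec:local} gives the exact rate for sequentially interactive local privacy in the same model.
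\end{itemize}

\subsection{Related Work}

\paragraph{Differential Privacy and Transport Maps.}
Besides \citet{LILC}, the closest work is \citet{LRIL}. It combines private wavelet density estimators with the stability bound of \citet{BM}, assuming that both densities are $s$-H\"older and bounded below on the whole cube. Its central and local rates have the exponents found here with $\alpha$ replaced by $s+1$. They are sharp for $d\ge3$ and sharp up to logarithms for $d=2$. The two models are not nested, and these rates do not improve when the map is smoother than the densities suggest. For $d=1$ and densities bounded above and below, the same article obtains $n^{-1}\vee(n\epsilon)^{-2}$ up to polylogarithmic factors when $\epsilon\gtrsim n^{-1+\gamma}$. \citet{LCH} found the sharp local rate for $d=1$ and positive smooth densities. To our knowledge, \eqref{eq:old} was still the best result for $d\ge2$ in the model studied here, and the logarithmic factors under central privacy were unknown for $d\le2$ in both models.

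\paragraph{Gradient Methods.}
Gradient steps in the $H^1$ metric for the dual transport problem are due to \citet{JL}. Noisy gradient descent is a standard private algorithm \citep{BST}. Growing batches were used by \citet{FS} to retain linear convergence, and by \citet{FKT} in one-pass private optimization. Our analysis combines these ideas with a new estimate on the semi-dual gradient (Lemma~\ref{lem:gradient}).

\paragraph{Private Lower Bounds and Continual Counting.}
Our polynomial lower bounds follow \citet{HR}, \citet{ASZ} and \citet{LILC}. In dimension one, the problem is akin to continual counting, and our noise is calibrated as in the binary tree mechanism \citep{DNPR,CSS}. Tight lower bounds for counting were recently proved by \citet{BDL} for the maximal error, and by \citet{HL}, who also consider squared errors. We claim nothing new about counting. We need a bound for i.i.d.\ samples from a smooth density, and we prove it directly by a packing argument in the tradition of \citet{HT}, carried out along a dyadic tree.

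\subsection{Notation}

We set $\Omega=[0,1]^d$ and $\tilde\Omega=[-1,2]^d$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. The norms $\|\cdot\|_p$ are taken on $\Omega$ with Lebesgue measure. The spaces $C^\alpha$ and $H^s$ are the H\"older and Sobolev spaces. Constants, including those hidden in $\lesssim$ and $\asymp$, depend only on $d$, $\alpha$ and the parameters $M,R$ below.

\section{Smooth Transport Maps and the Semi-Dual Gradient}\label{sec:model}

\subsection{The Model}

The following classes are those of \citet{LILC}.

\begin{definition}[Admissible distributions and maps]
The class $\mathcal M$ consists of the probability measures on $\Omega$ with a density in $[1/M,M]$. For $\alpha>1$, the class $\mathcal T_\alpha(R)$ consists of the maps $T=\nabla f$ on $\tilde\Omega$ such that
\[
\sup_{\tilde\Omega}\|T\|\le M,\qquad M^{-1}I\preceq\nabla^2f\preceq MI,\qquad T(\Omega)\subset\Omega,\qquad \|T\|_{C^\alpha(\tilde\Omega)}\le R.
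\]
\end{definition}

We take $M>2\sqrt d$ and $R>\|\Id\|_{C^\alpha(\tilde\Omega)}$, so that the identity satisfies the numerical constraints strictly. This matters only for the lower bounds. With $Q=(T_0)_\#P$, the worst-case risk of an estimator is
\[
\Risk(\hat T)=\sup_{P\in\mathcal M,\ T_0\in\mathcal T_\alpha(R)}\E\int\|\hat T-T_0\|^2\,dP .
\]
We write $T_0=\nabla f_0$ and normalize the potential by $\int_\Omega f_0=0$.

\subsection{Wavelets and Admissible Potentials}

Let $(\psi_\lambda)$ be the boundary-corrected orthonormal wavelet basis of $L^2(\Omega)$ of \citet{CDV}, of class $C^{\lceil\alpha\rceil+2}$, with a sufficiently fine coarsest scale. We number the levels from $0$, level $0$ being made of the scaling functions. Let $\Lambda_j$ be the set of indices of level $j$, and write $|\lambda|=j$ for $\lambda\in\Lambda_j$. Let $g_\lambda=\int g\psi_\lambda$, let $V_J$ be the span of the levels $j\le J$, and let $\Pi_J$ be the orthogonal projection onto $V_J$. We use the following standard facts \citep[see also][Chapters 2 and 3]{Cohen}.
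\begin{itemize}
\item[(W1)] Constant functions belong to $V_0$, and $\#\Lambda_j\lesssim2^{jd}$. The supports at level $j$ have volume $\lesssim2^{-jd}$, and each point lies in a bounded number of them. For $|b|\le\lceil\alpha\rceil+2$, $\|\partial^b\psi_\lambda\|_\infty\lesssim2^{|\lambda|(|b|+d/2)}$.
\item[(W2)] For $s\in\{1,2\}$, $\|g\|_{H^s(\Omega)}^2\asymp\sum_\lambda4^{s|\lambda|}g_\lambda^2$.
\item[(W3)] $|g_\lambda|\lesssim\|g\|_{C^{\alpha+1}(\Omega)}\,2^{-|\lambda|(\alpha+1+d/2)}$.
\item[(W4)] Each $\Lambda_j$ has a subset $\Lambda_j^\circ$ of cardinality $\asymp2^{jd}$ whose functions have pairwise disjoint supports contained in the interior of $\Omega$.
\end{itemize}
We work with the inner product $\langle g,h\rangle_H=\sum_\lambda4^{|\lambda|}g_\lambda h_\lambda$, for which $\Pi_J$ is again an orthogonal projection. By (W2) and the Poincar\'e inequalities,
\begin{equation}\label{eq:poincare}
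\|g\|_H\asymp\|\nabla g\|_2\qquad\text{if $\textstyle\int_\Omega g=0$ or if $g$ vanishes on $\partial\Omega$.}
\end{equation}
By (W3), there is a constant $B$ such that every admissible $f_0$ belongs to
\[
\mathcal B=\Big\{g\in L^2(\Omega):\ \textstyle\int_\Omega g=0,\ \ |g_\lambda|\le B\,2^{-|\lambda|(\alpha+1+d/2)}\text{ for all }\lambda\Big\}.
\]
This set is convex, symmetric and stable under each $\Pi_j$. Since $\alpha>1$, (W1) shows that the wavelet series of any $g\in2\mathcal B$ converges in $C^2(\Omega)$, and summing geometric series gives
\begin{equation}\label{eq:box}
\|g\|_H+\|g\|_{C^2(\Omega)}\lesssim1,\qquad
\|g-\Pi_jg\|_H\lesssim2^{-j\alpha},\qquad
\|\nabla^2(g-\Pi_jg)\|_\infty\lesssim2^{-j(\alpha-1)}.
\end{equation}
Fix a constant $J_0$ such that $\|\nabla^2(g-\Pi_{J_0}g)\|_\infty\le\frac1{4M}$ for all $g\in\mathcal B$.

\begin{definition}[Admissible potentials]
For $J\ge J_0$, let
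\[
\mathcal F_J=\Big\{f\in\mathcal B\cap V_J:\ \nabla^2\Pi_{J_0}f\succeq\tfrac{3}{4M}I\text{ on }\Omega\Big\}.
\]
\end{definition}

The set $\mathcal F_J$ is convex and compact. By the choice of $J_0$, it contains $\Pi_Jf_0$, and each of its elements satisfies $\nabla^2f\succeq\frac1{2M}I$.

\subsection{The Semi-Dual Gradient}

For $f\in\mathcal F_J$, let $f^*(y)=\max_{z\in\Omega}\{\langle z,y\rangle-f(z)\}$. The maximum is taken over $\Omega$ rather than $\tilde\Omega$, because the loss controls $f$ only on $\Omega$. By strong convexity, the maximizer is unique and equals $\nabla f^*(y)$. The map $\nabla f^*:\R^d\to\Omega$ is $2M$-Lipschitz, and $\nabla f^*(\nabla f(x))=x$ on $\Omega$. For continuous $g$, define
\begin{equation}
G_f(g)=\int g\,dP-\int g\circ\nabla f^*\,dQ .
\end{equation}
This is the derivative of the semi-dual objective $\int f\,dP+\int f^*\,dQ$ in the direction $g$. At $f=f_0$ the two integrals cancel for every $g$, however irregular $P$ is. The next lemma makes this cancellation quantitative.

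\begin{lemma}[Gradient estimates]\label{lem:gradient}
There are constants $0<\mu\le K$ such that, for all admissible $(P,T_0)$, all $J\ge J_0$, all $f\in\mathcal F_J$ and all $g\in2\mathcal B$,
\begin{align}
G_f(f-f_0)&\ge\mu\|f-f_0\|_H^2,\label{eq:coercive}\\
|G_f(g)|&\le\tfrac\mu4\|f-f_0\|_H^2+K\|g\|_H^2.\label{eq:smooth}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gradient}.
\end{proof}

Inequality \eqref{eq:coercive} is a version of the stability estimate of \citet{HR} for the conjugate restricted to $\Omega$. Inequality \eqref{eq:smooth} replaces the usual Lipschitz condition on the gradient. That condition is not available here: $\nabla f^*$ can send positive mass to a corner of the cube, and for $d\ge2$ the form $G_f$ is then unbounded on $H^1(\Omega)$.

\section{Private Estimator}\label{sec:estimator}

\subsection{Differential Privacy}

Two datasets are neighbors if they differ in at most one of their $2n$ observations.

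\begin{definition}[Differential privacy; see \citealp{DR}]
A randomized estimator $\hat T$ is $(\epsilon,\delta)$-DP if
$\Prob(\hat T(\mathcal D)\in\mathcal E)\le e^\epsilon\,\Prob(\hat T(\mathcal D')\in\mathcal E)+\delta$
for all neighbors $\mathcal D,\mathcal D'$ and all measurable $\mathcal E$. It is $\epsilon$-DP if this holds with $\delta=0$.
\end{definition}

\subsection{Noisy Semi-Dual Descent}

Set $\eta=\frac1{4K}$ and $q=(1-\frac{\mu}{8K})^{1/4}$. Let $N$ be the number of integers $i\ge0$ such that $(1-q)q^in\ge1$. Fix disjoint batches $S_1,\dots,S_N\subset\{1,\dots,n\}$ of geometrically growing sizes
\[
m_t=\big\lfloor(1-q)q^{N-t}n\big\rfloor .
\]
Start from a fixed $f^{(0)}\in\mathcal F_J$. At step $t=1,\dots,N$, release for each $|\lambda|\le J$
\begin{equation}\label{eq:release}
Z^{(t)}_\lambda=\frac1{m_t}\sum_{i\in S_t}\Big[\psi_\lambda(X_i)-\psi_\lambda\big(\nabla(f^{(t-1)})^*(Y_i)\big)\Big]+\frac{\Delta_{|\lambda|}}{m_t\,\epsilon_{|\lambda|}}\,\zeta^{(t)}_\lambda ,
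\end{equation}
and update the potential by
\begin{equation}\label{eq:update}
f^{(t)}=\proj_{\mathcal F_J}\Big(f^{(t-1)}-\eta\sum_{|\lambda|\le J}4^{-|\lambda|}Z^{(t)}_\lambda\psi_\lambda\Big),
\end{equation}
where the projection is for $\|\cdot\|_H$. The estimator is $\Tpriv=\nabla f^{(N)}$.

In \eqref{eq:release}, $\Delta_j=2\sup_{z\in\Omega}\sum_{\lambda\in\Lambda_j}|\psi_\lambda(z)|$, so that $\Delta_j\lesssim2^{jd/2}$ by (W1). The variables $\zeta^{(t)}_\lambda$ are i.i.d.\ and independent of the data. We use one of two calibrations.
\begin{itemize}
\item If $d\ge2$ or $\ell=L$, they are standard Laplace, and $\epsilon_j=\epsilon\,2^{2j(d-1)/3}\big/\sum_{i=0}^J2^{2i(d-1)/3}$.
\item If $d=1$ and $\ell<L$, they are standard Gaussian, and $\epsilon_j=\epsilon/\sqrt{8(J+1)\ell}$.
\end{itemize}

\begin{theorem}[Privacy]\label{thm:privacy}
For $0<\epsilon\le1$ and $0\le\delta\le\epsilon$, the estimator $\Tpriv$ is $(\epsilon,\delta)$-DP.
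\end{theorem}
\begin{proof}
See Appendix~\ref{app:privacy}.
\end{proof}

\section{Statistical Upper Bound}\label{sec:upper}

\subsection{Risk Decomposition}

The iteration contracts at a rate that does not depend on $J$. Errors made on the early, small batches are therefore damped, and splitting the sample costs only a constant factor. We state this for general unbiased releases, in order to reuse it in Section~\ref{sec:local}.

\begin{lemma}\label{lem:risk}
Run \eqref{eq:update} with any variables $Z^{(t)}_\lambda$ such that, conditionally on the earlier steps,
\[
\E Z^{(t)}_\lambda=G_{f^{(t-1)}}(\psi_\lambda)
\qquad\text{and}\qquad
\sum_{|\lambda|\le J}4^{-|\lambda|}\Var Z^{(t)}_\lambda\le\frac{\nu_1}{m_t}+\frac{\nu_2}{m_t^2},
\]
where $\nu_1,\nu_2\ge0$ are deterministic. Then
\[
\E\int\|\nabla f^{(N)}-T_0\|^2\,dP\lesssim2^{-2J\alpha}+\frac{\nu_1}{n}+\frac{\nu_2}{n^2}+\frac1{n^4}.
\]
\end{lemma}
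\begin{proof}
See Appendix~\ref{app:risk}.
\end{proof}

\subsection{Main Result}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $n\ge1$, $0<\epsilon\le1$ and $0\le\delta\le\epsilon$. Let $J$ be the smallest integer such that $J\ge J_0$ and
$2^J\ge n^{\frac1{2\alpha-2+d}}\wedge(n\epsilon)^{\frac1{\alpha-1+d}}$. Then
\[
\Risk(\Tpriv)\lesssim1\wedge(r_n+\pi_{n,\epsilon,\delta}).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

\begin{remark}[Computation]
The projection in \eqref{eq:update} clips each coefficient of level $j>J_0$, and projects the remaining ones onto a convex set of fixed dimension. Moreover, $2^{Jd}\lesssim n$ and $N=O(\ln n)$. The estimator thus requires at most $n$ strongly convex minimizations over $[0,1]^d$, $O(\ln n)$ projections in fixed dimension, and $O(n\ln n)$ further arithmetic operations, wavelet evaluations and noise draws.
\end{remark}

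\section{Lower Bound}\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
Every estimator satisfies $\Risk(\hat T)\gtrsim r_n$. If $0<\epsilon\le1$ and $0\le\delta\le\epsilon$, every $(\epsilon,\delta)$-DP estimator also satisfies $\Risk(\hat T)\gtrsim1\wedge\pi_{n,\epsilon,\delta}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

For $d=2$, the logarithm in $r_n$ appears because about $\ln n$ scales contribute equally to the risk. For $d=1$ and $\delta=0$, the idea is as follows. Moving a mass $\tau$ to a random location adds a step of height $\tau$ to the map. An estimator whose error is much smaller than $\tau$ at most of $J$ scales reveals a number of bits of order $J$ about this location. Privacy allows this only if $n\epsilon\tau\gtrsim J$. A constant fraction of the $J\asymp L$ scales must therefore each contribute a squared error of order $(J/n\epsilon)^2$.

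Theorems~\ref{thm:privacy}, \ref{thm:upper} and~\ref{thm:lower} together give the minimax rate.

\begin{corollary}[Minimax rate]\label{cor:main}
Let $d\ge1$ and $\alpha>1$. Uniformly over $n\ge1$, $0<\epsilon\le1$ and $0\le\delta\le\epsilon$,
\[
\inf_{\hat T\ (\epsilon,\delta)\text{-DP}}\ \sup_{P\in\mathcal M,\ T_0\in\mathcal T_\alpha(R)}\E\int\|\hat T-T_0\|^2\,dP\ \asymp\ 1\wedge(r_n+\pi_{n,\epsilon,\delta}).
\]
\end{corollary}

\begin{remark}[The remaining privacy parameters]
Since $\pi_{n,1,0}\lesssim r_n$, the minimax rate is $r_n$ for all $\epsilon\ge1$, and also without privacy. If $\epsilon<\delta\le1$, then $(\delta/3,\delta/3)$-DP implies $(\epsilon,\delta)$-DP, which implies $(\delta,\delta)$-DP. The rate is then $1\wedge(r_n+\pi_{n,\delta,\delta})$.
\end{remark}

\section{Local Privacy}\label{sec:local}

In the sequentially interactive local model \citep{DJW}, the holders of the $2n$ observations speak once each, in a fixed order. Each draws a message, in a standard Borel space, from a channel $\mathsf K$ that may depend on the earlier messages. The protocol is $\epsilon$-LDP if every such channel satisfies $\mathsf K(\cdot\mid x)\le e^\epsilon\,\mathsf K(\cdot\mid x')$ for all $x,x'$. Our algorithm uses each observation only once, so it suffices to modify the release \eqref{eq:release}.

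\begin{theorem}[Local minimax rate]\label{thm:local}
Uniformly over $n\ge1$ and $0<\epsilon\le1$,
\[
\inf_{\hat T\ \epsilon\text{-LDP}}\Risk(\hat T)\asymp
\begin{cases}
1\wedge\dfrac{\ln^2(e+n\epsilon^2)}{n\epsilon^2} & d=1,\\[3mm]
1\wedge(n\epsilon^2)^{-\frac{\alpha}{\alpha-1+d}} & d\ge2.
\end{cases}
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

The new part is the upper bound without smoothness of the densities. Lower bounds of these orders were proved for smooth densities by \citet{LRIL} when $d\ge2$ and by \citet{LCH} when $d=1$. We include a short proof for the present class.

\section{Conclusion}

The smoothness of the transport map alone determines the cost of privacy, and noisy gradient descent on the semi-dual attains the optimal rate in every dimension. Our estimator needs to know $\alpha$, $M$ and $R$, and its constants are far from optimized. We leave open whether one can adapt to $\alpha$ at no cost, and whether interaction is necessary in Theorem~\ref{thm:local} when the densities are irregular.

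\begin{thebibliography}{99}\small

\bibitem[Acharya et~al.(2021)]{ASZ}
J.~Acharya, Z.~Sun and H.~Zhang. Differentially private Assouad, Fano, and Le Cam. \emph{ALT}, 2021.

\bibitem[Bairaktari et~al.(2026)]{BDL}
K.~Bairaktari, M.~E. Dahl and K.~G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.

\bibitem[Balakrishnan and Manole(2025)]{BM}
S.~Balakrishnan and T.~Manole. Stability bounds for smooth optimal transport maps and their statistical implications. arXiv:2502.12326, 2025.

\bibitem[Bassily et~al.(2014)]{BST}
R.~Bassily, A.~Smith and A.~Thakurta. Private empirical risk minimization: efficient algorithms and tight error bounds. \emph{FOCS}, 2014.

\bibitem[Chan et~al.(2011)]{CSS}
T.-H.~H. Chan, E.~Shi and D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.}, 14(3), 2011.

\bibitem[Cohen(2003)]{Cohen}
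A.~Cohen. \emph{Numerical Analysis of Wavelet Methods}. Elsevier, 2003.

\bibitem[Cohen et~al.(1993)]{CDV}
A.~Cohen, I.~Daubechies and P.~Vial. Wavelets on the interval and fast wavelet transforms. \emph{Appl. Comput. Harmon. Anal.}, 1(1), 1993.

\bibitem[Cormode et~al.(2019)]{CKS}
G.~Cormode, T.~Kulkarni and D.~Srivastava. Answering range queries under local differential privacy. \emph{Proc. VLDB Endow.}, 12(10), 2019.

\bibitem[Duchi et~al.(2018)]{DJW}
J.~Duchi, M.~Jordan and M.~Wainwright. Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.}, 113(521), 2018.

\bibitem[Dwork et~al.(2006)]{DMNS}
C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.

\bibitem[Dwork et~al.(2010)]{DNPR}
C.~Dwork, M.~Naor, T.~Pitassi and G.~Rothblum. Differential privacy under continual observation. \emph{STOC}, 2010.

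\bibitem[Dwork and Roth(2014)]{DR}
C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.}, 9(3--4), 2014.

\bibitem[Feldman et~al.(2020)]{FKT}
V.~Feldman, T.~Koren and K.~Talwar. Private stochastic convex optimization: optimal rates in linear time. \emph{STOC}, 2020.

\bibitem[Friedlander and Schmidt(2012)]{FS}
M.~Friedlander and M.~Schmidt. Hybrid deterministic-stochastic methods for data fitting. \emph{SIAM J. Sci. Comput.}, 34(3), 2012.

\bibitem[Hardt and Talwar(2010)]{HT}
M.~Hardt and K.~Talwar. On the geometry of differential privacy. \emph{STOC}, 2010.

\bibitem[Harrison and Leeman(2026)]{HL}
C.~Harrison and E.~Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650, 2026.

\bibitem[H\"utter and Rigollet(2021)]{HR}
J.-C. H\"utter and P.~Rigollet. Minimax estimation of smooth optimal transport maps. \emph{Ann. Statist.}, 49(2), 2021.

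\bibitem[Jacobs and L\'eger(2020)]{JL}
M.~Jacobs and F.~L\'eger. A fast approach to optimal transport: the back-and-forth method. \emph{Numer. Math.}, 146, 2020.

\bibitem[Karwa and Vadhan(2018)]{KV}
V.~Karwa and S.~Vadhan. Finite sample differentially private confidence intervals. \emph{ITCS}, 2018.

\bibitem[Lalanne et~al.(2025)]{LILC}
C.~Lalanne, F.~Iutzeler, J.-M. Loubes and J.~Chhor. On the private estimation of smooth transport maps. arXiv:2502.01168, 2025.

\bibitem[Lalanne et~al.(2026)]{LRIL}
C.~Lalanne, D.~Rodr\'iguez-V\'itores, F.~Iutzeler and J.-M. Loubes. Minimax private estimation of smooth optimal-transport maps. arXiv:2606.04683, 2026.

\bibitem[Liu et~al.(2026)]{LCH}
Y.~Liu, X.~Chang and Q.~Hu. Sharp critical rates for locally private distribution estimation. arXiv:2611.01289, 2026.

\end{thebibliography}

\appendix

\section{Technical Tools}

\begin{lemma}[Boundary layer]\label{lem:layer}
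Let $w:\Omega\to[0,A]$ be $A$-Lipschitz. Let $t_0=\frac1{256dA}$ and $\Gamma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t_0w(x)\}$. Then $\int_\Gamma w^2\le\frac12\int_\Omega w^2$.
\end{lemma}
\begin{proof}
The set $\Gamma$ is the union of $2d$ sets, one for each face. Consider the face $\{x_1=0\}$. Fix the other coordinates, view $w$ as a function of $s=x_1$, and let $a=w(0)$.

If $s<t_0w(s)$, then $w(s)\le a+As\le a+w(s)/2$. Hence $w(s)\le2a$ and $s<2t_0a$, and the integral of $w^2$ over such $s$ is at most $8t_0a^3$. On the other hand, $w\ge a/2$ on $[0,a/(2A)]\subset[0,1]$, so $\int_0^1w^2\ge a^3/(8A)$. The first integral is thus at most $64At_0=\frac1{4d}$ times the second. Integrate over the other coordinates and sum over the faces.
\end{proof}

The next lemma is a variant of the group privacy bound for i.i.d.\ data of \citet{KV}.

\begin{lemma}\label{lem:group}
Let $\hat T$ be $(\epsilon,\delta)$-DP with $\epsilon\le1$. Let $\Prob$ and $\Prob'$ be its laws when the samples come from $(P,Q)$ and $(P',Q)$, where $\TV(P,P')\le\tau$. Then, for every measurable $\mathcal E$,
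\[
\Prob(\mathcal E)\le e^{2n\epsilon\tau}\big(\Prob'(\mathcal E)+n\tau\delta\big).
\]
In particular, $\TV(\Prob,\Prob')\le\frac12$ if $\delta\le\epsilon$ and $n\epsilon\tau\le\frac1{10}$.
\end{lemma}
\begin{proof}
Change the laws of $X_1,\dots,X_n$ from $P$ to $P'$ one at a time. At the $i$-th change, let $g(x)$ be the probability of $\mathcal E$ when $X_i=x$ and the other observations are integrated out. Privacy gives $\sup g\le e^\epsilon\inf g+\delta$. Since $e^\epsilon-1\le2\epsilon$,
\[
\int g\,dP\le\int g\,dP'+\tau(\sup g-\inf g)\le(1+2\epsilon\tau)\int g\,dP'+\tau\delta .
\]
Iterating proves the first claim. The second follows from $e^{1/5}-1+e^{1/5}/10<1/2$.
\end{proof}

\section{Proofs of Section~\ref{sec:model}}

\subsection{Proof of Lemma~\ref{lem:gradient}}\label{app:gradient}

By \eqref{eq:box}, some constant $A$ bounds $\|\nabla g\|_\infty$ and $\|\nabla^2g\|_\infty$ for all $g\in2\mathcal B$. Let $u=f-f_0\in2\mathcal B$ and $w=\|\nabla u\|$, so that Lemma~\ref{lem:layer} applies to $w$. Let $z(x)=\nabla f^*(T_0(x))\in\Omega$. Since $Q=(T_0)_\#P$,
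\begin{equation}\label{eq:cancel}
G_f(g)=\int\big[g(x)-g(z(x))\big]\,dP(x).
\end{equation}

\paragraph{Proof of \eqref{eq:coercive}.}
The point $z(x)$ minimizes $\Phi_x(z)=f(z)-\langle T_0(x),z\rangle$ over $\Omega$. For every $z\in\Omega$,
\[
u(x)-u(z)=\Phi_x(x)-\Phi_x(z)+\big[f_0(z)-f_0(x)-\langle\nabla f_0(x),z-x\rangle\big],
\]
and the bracket is nonnegative by convexity. Hence
\[
u(x)-u(z(x))\ge\Phi_x(x)-\min_\Omega\Phi_x\ge0\qquad\text{for all }x\in\Omega .
\]
If $x\notin\Gamma$, the point $x-t_0\nabla u(x)$ belongs to $\Omega$. As $\nabla\Phi_x(x)=\nabla u(x)$ and $\nabla^2\Phi_x\preceq AI$, evaluating $\Phi_x$ at this point gives
\[
\Phi_x(x)-\min_\Omega\Phi_x\ge\Big(t_0-\frac{At_0^2}2\Big)w(x)^2\ge\frac{t_0}2\,w(x)^2 .
\]
By \eqref{eq:cancel}, the lower bound on the density of $P$ and Lemma~\ref{lem:layer}, we get $G_f(u)\ge\frac{t_0}{4M}\|\nabla u\|_2^2$. With \eqref{eq:poincare}, this proves \eqref{eq:coercive} and fixes $\mu$.

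\paragraph{Proof of \eqref{eq:smooth}.}
We have $\|z(x)-x\|=\|\nabla f^*(\nabla f_0(x))-\nabla f^*(\nabla f(x))\|\le2Mw(x)$. Taylor's formula on the segment $[x,z(x)]\subset\Omega$ gives
\[
|g(x)-g(z(x))|\le2M\|\nabla g(x)\|\,w(x)+2M^2\|\nabla^2g\|_\infty\,w(x)^2 .
\]
Integrate against $P$ and use the Cauchy--Schwarz inequality. For some constant $C_1$,
\[
|G_f(g)|\le C_1\|g\|_H\|u\|_H+C_1\|\nabla^2g\|_\infty\|u\|_H^2 .
\]
By \eqref{eq:box}, there is a constant level $j_1$ such that $C_1\|\nabla^2(g-\Pi_{j_1}g)\|_\infty\le\mu/8$ for all $g\in2\mathcal B$. Since $V_{j_1}$ is a fixed finite-dimensional space, $\|\nabla^2\Pi_{j_1}g\|_\infty\lesssim\|g\|_H$. Using also $\|u\|_H\lesssim1$, we find a constant $C_2$ such that
\[
|G_f(g)|\le\frac\mu8\|u\|_H^2+C_2\|g\|_H\|u\|_H\le\frac\mu4\|u\|_H^2+\frac{2C_2^2}{\mu}\|g\|_H^2 .
\]
Take $K=\mu\vee(2C_2^2/\mu)$. \qed

\section{Proofs of Section~\ref{sec:estimator}}

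\subsection{Proof of Theorem~\ref{thm:privacy}}\label{app:privacy}

Consider two neighboring datasets. If the modified observation is in no batch, the output laws coincide. Otherwise, let $S_t$ be its batch. The releases before step $t$ have the same law under both datasets. So do the releases after step $t$, conditionally on the first $t$. It is thus enough to show that $Z^{(t)}$ is $(\epsilon,\delta)$-DP for each fixed value of $f^{(t-1)}$.

Divide each $Z^{(t)}_\lambda$ by its noise scale $\Delta_{|\lambda|}/(m_t\epsilon_{|\lambda|})$. Recall that $\nabla(f^{(t-1)})^*$ takes its values in $\Omega$. By the definition of $\Delta_j$, changing one observation shifts the level-$j$ block of the rescaled vector by at most $\epsilon_j$ in $\ell_1$ norm.

With the Laplace calibration, the total $\ell_1$ shift is at most $\sum_j\epsilon_j=\epsilon$, so the release is $\epsilon$-DP.

With the Gaussian calibration, $\ell=\ln(e\epsilon/\delta)\ge1$, and the shift has Euclidean norm $\varrho'\le\varrho:=\epsilon/\sqrt{8\ell}$. Under the first dataset, the log-likelihood ratio is distributed as $\Lambda=\varrho'^2/2+\varrho'\zeta$ with $\zeta$ standard Gaussian, and $\varrho'^2/2\le\epsilon/2$. The two laws $\Prob,\Prob'$ of the release therefore satisfy
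\[
\Prob(\mathcal E)-e^\epsilon\Prob'(\mathcal E)\le\E(1-e^{\epsilon-\Lambda})_+\le\E(\varrho\zeta-\epsilon/2)_+\le\varrho\,e^{-\epsilon^2/(8\varrho^2)}=\varrho\,e^{-\ell}\le\delta
\]
for every measurable $\mathcal E$. \qed

\section{Proofs of Section~\ref{sec:upper}}

\subsection{Proof of Lemma~\ref{lem:risk}}\label{app:risk}

\paragraph{One step.}
Write $f=f^{(t-1)}$, $f^+=f^{(t)}$ and $\bar f=\Pi_Jf_0\in\mathcal F_J$. The functions
\[
u=f-f_0,\qquad u^+=f^+-f_0,\qquad v=f^+-f,\qquad \beta=f_0-\bar f
\]
all belong to $2\mathcal B$. Let $\hat g=\sum_{|\lambda|\le J}4^{-|\lambda|}Z^{(t)}_\lambda\psi_\lambda$, and let $\xi$ be $\hat g$ minus its conditional expectation. By assumption,
\[
\langle\hat g,h\rangle_H=G_f(h)+\langle\xi,h\rangle_H\quad\text{for all }h\in V_J,
\qquad
\E\|\xi\|_H^2\le\frac{\nu_1}{m_t}+\frac{\nu_2}{m_t^2}.
\]
The projection satisfies $\langle f-\eta\hat g-f^+,\bar f-f^+\rangle_H\le0$, that is,
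\[
\|f^+-\bar f\|_H^2\le\|f-\bar f\|_H^2-\|v\|_H^2-2\eta\langle\hat g,f^+-\bar f\rangle_H .
\]
As $\beta$ is orthogonal to $V_J$, adding $\|\beta\|_H^2$ to both sides gives
\begin{equation}\label{eq:vi}
\|u^+\|_H^2\le\|u\|_H^2-\|v\|_H^2-2\eta\langle\hat g,f^+-\bar f\rangle_H .
\end{equation}
Now $f^+-\bar f=u+v+\beta=\Pi_J(u+v)$. Apply \eqref{eq:coercive} to $u$, and \eqref{eq:smooth} to $v$ and to $\beta$:
\begin{align*}
\langle\hat g,f^+-\bar f\rangle_H
&\ge\frac\mu2\|u\|_H^2-K\|v\|_H^2-K\|\beta\|_H^2-\|\xi\|_H\big(\|u\|_H+\|v\|_H\big)\\
&\ge\frac\mu4\|u\|_H^2-2K\|v\|_H^2-K\|\beta\|_H^2-\frac2\mu\|\xi\|_H^2 .
\end{align*}
Insert this into \eqref{eq:vi}. The terms in $\|v\|_H^2$ cancel because $4\eta K=1$, and $1-\eta\mu/2=q^4$. Since $\|\beta\|_H\lesssim2^{-J\alpha}$ by \eqref{eq:box}, we obtain
\begin{equation}\label{eq:contraction}
\E\|f^{(t)}-f_0\|_H^2\le q^4\,\E\|f^{(t-1)}-f_0\|_H^2+C\Big(2^{-2J\alpha}+\frac{\nu_1}{m_t}+\frac{\nu_2}{m_t^2}\Big).
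\end{equation}

\paragraph{Summing over the steps.}
By the definition of $N$, we have $m_t\ge\frac12(1-q)q^{N-t}n$ and $q^N<\frac1{(1-q)n}$. Also $\|f^{(0)}-f_0\|_H\lesssim1$. Iterating \eqref{eq:contraction} yields
\[
\E\|f^{(N)}-f_0\|_H^2\lesssim q^{4N}+\sum_{i=0}^{N-1}\Big(q^{4i}2^{-2J\alpha}+q^{3i}\frac{\nu_1}n+q^{2i}\frac{\nu_2}{n^2}\Big)
\lesssim\frac1{n^4}+2^{-2J\alpha}+\frac{\nu_1}n+\frac{\nu_2}{n^2}.
\]
We conclude with \eqref{eq:poincare} and the upper bound on the density of $P$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

By \eqref{eq:box}, the loss is bounded by a constant. We may therefore assume $n\epsilon\ge1$, in which case $2^J\asymp n^{\frac1{2\alpha-2+d}}\wedge(n\epsilon)^{\frac1{\alpha-1+d}}$ and $J+1\lesssim L$.

The observations of batch $S_t$ are independent of the earlier steps, so \eqref{eq:release} has the conditional mean required by Lemma~\ref{lem:risk}. Since $\sum_{\lambda\in\Lambda_j}\psi_\lambda^2\le\Delta_j^2\lesssim2^{jd}$ everywhere on $\Omega$, the variance condition holds with
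\[
\nu_1\lesssim\sum_{j=0}^J2^{j(d-2)},\qquad
\nu_2\lesssim\sum_{j=0}^J4^{-j}\,\#\Lambda_j\,\frac{\Delta_j^2}{\epsilon_j^2}\lesssim\sum_{j=0}^J\frac{2^{2j(d-1)}}{\epsilon_j^2}.
\]
From $2^J\lesssim n^{\frac1{2\alpha-2+d}}$ we get $\nu_1/n\lesssim r_n$.

With the Laplace calibration, $\nu_2\lesssim\epsilon^{-2}\big(\sum_{j\le J}2^{2j(d-1)/3}\big)^3$. This is $\lesssim\epsilon^{-2}2^{2J(d-1)}$ if $d\ge2$, and $\lesssim\epsilon^{-2}L^3=\epsilon^{-2}L^2\ell$ if $d=1$. With the Gaussian calibration, $\nu_2\lesssim\epsilon^{-2}(J+1)^2\ell$. In all cases, $\nu_2/n^2\lesssim\pi_{n,\epsilon,\delta}$. Finally,
\[
2^{-2J\alpha}\le n^{-\frac{2\alpha}{2\alpha-2+d}}+(n\epsilon)^{-\frac{2\alpha}{\alpha-1+d}}\le r_n+\pi_{n,\epsilon,\delta},
\]
and Lemma~\ref{lem:risk} gives the result. \qed

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

\subsection{Packing Construction}

In all our hypotheses, $Q$ is uniform on $\Omega$ and only $P$ varies.

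\begin{lemma}\label{lem:admissible}
There is a constant $c_0>0$ with the following property. Let $h:\R^d\to\R^d$ be a gradient field with compact support in the interior of $\Omega$ and $\|h\|_{C^\alpha}\le c_0$. Then $T=\Id+h$ belongs to $\mathcal T_\alpha(R)$, the function $p=\det(I+\nabla h)$ is the density on $\Omega$ of some $P\in\mathcal M$ with $\frac12\le p\le2$, and $T_\#P$ is uniform on $\Omega$.
\end{lemma}
\begin{proof}
For small $c_0$, the numerical constraints on $T$ and $p$ hold because the identity satisfies them strictly. The map $T$ is then the gradient of a strongly convex $C^2$ function on $\R^d$, hence a $C^1$ diffeomorphism of $\R^d$. It fixes every point outside $\Omega$, so it maps $\Omega$ onto $\Omega$. The remaining claims follow from the change of variables formula.
\end{proof}

Let $\mathcal J$ be a finite set of levels and let $\gamma_j>0$ for $j\in\mathcal J$. Set $\Lambda^\circ=\bigcup_{j\in\mathcal J}\Lambda_j^\circ$ and
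\[
h_\theta=\sum_{\lambda\in\Lambda^\circ}\theta_\lambda\gamma_{|\lambda|}\nabla\psi_\lambda,\qquad\theta\in\{0,1\}^{\Lambda^\circ}.
\]
By (W1) and interpolation between derivatives of integer order, the level-$j$ part of $h_\theta$ has $C^\alpha$ norm $\lesssim\gamma_j2^{j(\alpha+1+d/2)}$. Lemma~\ref{lem:admissible} thus applies to every $h_\theta$ provided that
\begin{equation}\label{eq:feasible}
\sum_{j\in\mathcal J}\gamma_j2^{j(\alpha+1+d/2)}\le c_1
\end{equation}
for a small constant $c_1$. Let $T_\theta$ and $p_\theta$ be the resulting map and density, and let $\Prob_\theta$ be the law of the estimator. Write $\theta^\lambda$ for $\theta$ with coordinate $\lambda$ flipped. For $|\lambda|=j$, the function $p_\theta-p_{\theta^\lambda}$ vanishes outside the support of $\psi_\lambda$. It is bounded by $C\gamma_j2^{j(2+d/2)}$, because the determinant is Lipschitz on bounded sets. Hence
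\begin{equation}\label{eq:distances}
\|p_\theta-p_{\theta^\lambda}\|_2\lesssim4^j\gamma_j,\qquad
\|p_\theta-p_{\theta^\lambda}\|_1\lesssim2^{j(2-d/2)}\gamma_j .
\end{equation}

\begin{lemma}[Weighted Assouad bound]\label{lem:assouad}
Assume \eqref{eq:feasible}, and let $\E_\theta$ denote the uniform average over $\theta$. Every estimator satisfies
\[
\Risk(\hat T)\gtrsim\sum_{\lambda\in\Lambda^\circ}4^{|\lambda|}\gamma_{|\lambda|}^2\big(1-\E_\theta\TV(\Prob_\theta,\Prob_{\theta^\lambda})\big).
\]
\end{lemma}
\begin{proof}
Let $\hat\theta$ minimize $\theta'\mapsto\|\hat T-T_{\theta'}\|_2$. By $p_\theta\ge\frac12$, the triangle inequality and \eqref{eq:poincare},
\[
\int\|\hat T-T_\theta\|^2p_\theta\ge\frac18\|T_{\hat\theta}-T_\theta\|_2^2\gtrsim\sum_{\lambda\in\Lambda^\circ}4^{|\lambda|}\gamma_{|\lambda|}^2\,\mathbf 1\{\hat\theta_\lambda\ne\theta_\lambda\}.
\]
Pairing $\theta$ with $\theta^\lambda$ shows that $\E_\theta\Prob_\theta(\hat\theta_\lambda\ne\theta_\lambda)\ge\frac12\big(1-\E_\theta\TV(\Prob_\theta,\Prob_{\theta^\lambda})\big)$.
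\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}: Sampling Term and Polynomial Privacy Term}\label{app:poly}

Below, $c>0$ is a sufficiently small constant.

\paragraph{Sampling term.}
Let $J\ge0$ be the largest integer with $2^{J(2\alpha-2+d)}\le n$. Take $\mathcal J=\{0,\dots,J\}$ and $\gamma_j=c\,4^{-j}n^{-1/2}$. The sum in \eqref{eq:feasible} is $\lesssim c\,2^{J(\alpha-1+d/2)}n^{-1/2}\le c$. By data processing and \eqref{eq:distances},
\[
\KL(\Prob_\theta,\Prob_{\theta^\lambda})\le2n\|p_\theta-p_{\theta^\lambda}\|_2^2\lesssim c^2 .
\]
Pinsker's inequality and Lemma~\ref{lem:assouad} give $\Risk(\hat T)\gtrsim n^{-1}\sum_{j\le J}2^{j(d-2)}\asymp r_n$.

\paragraph{Polynomial privacy term.}
Let $J\ge0$ be the smallest integer with $2^{J(\alpha-1+d)}\ge n\epsilon$. Take $\mathcal J=\{J\}$ and $\gamma_J=c\,2^{-J(\alpha+1+d/2)}$, so that \eqref{eq:feasible} holds. By \eqref{eq:distances}, $n\epsilon\|p_\theta-p_{\theta^\lambda}\|_1\lesssim c$. Lemmas~\ref{lem:group} and~\ref{lem:assouad} give
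\[
\Risk(\hat T)\gtrsim2^{-2J\alpha}\asymp1\wedge(n\epsilon)^{-\frac{2\alpha}{\alpha-1+d}}.
\]
This proves the theorem for $d\ge2$. It also proves it for $d=1$ when $n\epsilon$ is bounded by a constant.

\subsection{Proof of Theorem~\ref{thm:lower}: Dimension One}

Let $d=1$ and let $n\epsilon$ exceed a large constant. Clipping preserves privacy and reduces the loss, so we may assume that $\hat T$ takes its values in $[0,1]$.

\paragraph{Parameters.}
Let $k=2^{J+2}$ be the largest power of two with $k^{\alpha+1}\le\sqrt{n\epsilon}$, so that $J\asymp L$. Set
\[
\kappa=c\,\ell,\qquad\tau=\frac{\kappa}{2n\epsilon},\qquad\sigma^2=\frac{2^{-15}J}{\kappa+4},\qquad w=\frac{J}{64\sigma}.
\]
Since $\ell\le L\lesssim J$, we can fix the constant $c\in(0,\frac1{10}]$ so that $\sigma\ge\frac12$ whenever $n\epsilon$ is large enough.

\paragraph{Hypotheses.}
Split $[0,\frac12]$ into $k$ equal cells, numbered $a=0,\dots,k-1$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. Define
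\[
U_a(x)=\chi(2kx-a)-\chi(2x-1),\qquad T_\theta=\Id+\tau\sum_{a=0}^{k-1}\theta_aU_a,\qquad\theta\in\{0,1\}^k .
\]
Each $U_a$ has compact support in $(0,1)$. On $[0,\frac12]$ it is nondecreasing, equal to $0$ to the left of cell $a$ and to $1$ to its right. We have $\|T_\theta-\Id\|_{C^\alpha}\lesssim\tau k^{\alpha+1}\lesssim L/\sqrt{n\epsilon}$, so Lemma~\ref{lem:admissible} applies, with $p_\theta=T_\theta'$. Since $\|U_a'\|_1=2$, flipping one coordinate of $\theta$ changes the source distribution by $\tau$ in total variation.

Draw $\theta$ uniformly, run the estimator on the corresponding samples, and let $D=(\hat T-T_\theta)/\tau$. We claim that
\begin{equation}\label{eq:claim}
\E\|D\|_2^2>2^{-10}J\sigma^2 .
\end{equation}
As $p_\theta\ge\frac12$ and $\ell\ge1$, this implies
\[
\Risk(\hat T)\gtrsim\frac{\tau^2J^2}{\kappa+4}\asymp\frac{L^2\ell}{(n\epsilon)^2},
\]
which is the desired bound. Suppose that \eqref{eq:claim} fails, and draw a uniform cell $a$ independently of $(\theta,\hat T)$.

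\paragraph{A test statistic.}
For a dyadic interval $I\subset[0,\frac12]$ with left and right halves $I^-$ and $I^+$, set
\[
c_I(g)=\frac1{|I|}\Big(\int_{I^+}g-\int_{I^-}g\Big).
\]
Bessel's inequality for the Haar system reads $\sum_I|I|\,c_I(g)^2\le\|g\|_2^2$. For $0\le j\le J$, let $I_j$ be the dyadic interval of length $2^{-j-1}$ that contains cell $a$. For $j\ge1$, let $I_j'$ be the other half of $I_{j-1}$. With $\phi=\proj_{[-1,1]}$, define
\[
W(a,g)=\sum_{j=1}^J\Big[\phi\Big(\frac{c_{I_j}(g)}\sigma\Big)-\phi\Big(\frac{c_{I_j'}(g)}\sigma\Big)\Big].
\]
For fixed $g$, the $j$-th term is determined by $I_j$, is bounded by $2$, and is symmetric conditionally on $I_{j-1}$. Since $a$ is independent of $D$, the Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\Prob\big(W(a,D)\ge w\big)\vee\Prob\big(W(a,D)\le-w\big)\le e^{-w^2/(8J)}=e^{-\kappa-4}.
\end{equation}

\paragraph{Adding a step increases the statistic.}
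The function $U_a$ is constant on $I_j'$ and nondecreasing on $I_j$. Hence $c_{I_j'}(U_a)=0$ and $c_{I_j}(U_a)\ge0$, and no term of $W$ decreases when $D$ is replaced by $D+U_a$.

Call a level $j\in\{1,\dots,J\}$ \emph{central} if cell $a$ lies in one of the two middle quarters of $I_j$. In that case $c_{I_j}(U_a)\ge\frac14$. Level $j$ is central exactly when the binary digits of $a$ in positions $j+1$ and $j+2$, counted from the most significant one, differ. These $J$ events are independent and have probability $\frac12$. By Hoeffding's inequality, at least $J/4$ levels are central, except with probability at most $e^{-J/8}$.

Call $j$ \emph{noisy} if $|c_{I_j}(D)|>\sigma/2$. Given $D$, the interval $I_j$ takes each of its possible values $I$ with probability $2|I|$. By Bessel's inequality, the expected number of noisy levels is at most $8\sigma^{-2}\E\|D\|_2^2\le J/128$. So at most $J/8$ levels are noisy, except with probability at most $\frac1{16}$.

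At a level that is central and not noisy, the corresponding term of $W$ increases by at least $\frac1{4\sigma}$, because $\frac1{4\sigma}\le\frac12$. Outside the two exceptional events, we thus have
\[
W(a,D+U_a)\ge W(a,D)+\frac J{32\sigma}=W(a,D)+2w .
\]
Combining this with \eqref{eq:azuma} and $\Prob(\theta_a=1)=\frac12$, we obtain, for large $J$,
\begin{equation}\label{eq:detect}
\Prob\big(\theta_a=1,\ W(a,D+U_a)\ge w\big)\ge\frac12-\frac1{16}-e^{-J/8}-e^{-4}\ge\frac14 .
\end{equation}

\paragraph{Conclusion of the proof.}
Fix $(a,\theta)$ with $\theta_a=1$, and let $\theta'$ be obtained by setting this coordinate to $0$. Then $D+U_a=(\hat T-T_{\theta'})/\tau$. Apply Lemma~\ref{lem:group} to the hypotheses $\theta,\theta'$ and to the event
\[
\big\{W\big(a,(\hat T-T_{\theta'})/\tau\big)\ge w\big\}.
\]
When the true parameter is $\theta'$, this event is $\{W(a,D)\ge w\}$. The map $(a,\theta)\mapsto(a,\theta')$ is injective, so summing against the uniform prior and using \eqref{eq:detect} and \eqref{eq:azuma} gives
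\[
\frac14\le e^\kappa\Big(\Prob\big(W(a,D)\ge w\big)+n\tau\delta\Big)\le e^{-4}+\frac\kappa2\,e^\kappa\,\frac\delta\epsilon .
\]
By the definition of $\ell$, $\delta/\epsilon\le e^{1-\ell}$. The last term is therefore at most $\frac c2\,\ell\,e^{1-\ell/2}\le c\le\frac1{10}$. Since $e^{-4}+\frac1{10}<\frac14$, this is a contradiction, and \eqref{eq:claim} holds. \qed

\section{Proofs of Section~\ref{sec:local}}

\subsection{Proof of Theorem~\ref{thm:local}}\label{app:local}

The minimax risk is bounded by a constant and is nonincreasing in $\epsilon$, so we may assume $n\epsilon^2\ge1$. Let $\Sigma_J=\sum_{j=0}^J2^{j(d-1)}$.

\paragraph{Upper bound.}
Each holder reports on a single level, as in \citet{CKS}. At step $t$, a holder in batch $S_t$ computes $z=X_i$ or $z=\nabla(f^{(t-1)})^*(Y_i)$. The holder draws a level $j\le J$ with probability $\rho_j=2^{j(d-1)}/\Sigma_J$, independently of the data, and sends $j$ together with
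\[
\big(\psi_\lambda(z)+\epsilon^{-1}\Delta_j\zeta_\lambda\big)_{\lambda\in\Lambda_j},
\]
where the $\zeta_\lambda$ are independent standard Laplace variables. This channel is $\epsilon$-LDP.

Divide the message by $\rho_j$ and put zeros at the other levels. This gives an unbiased estimate $(\tilde\psi_\lambda)_{|\lambda|\le J}$ of $(\psi_\lambda(z))_{|\lambda|\le J}$, with
\[
\sum_{|\lambda|\le J}4^{-|\lambda|}\,\E\tilde\psi_\lambda^2\lesssim\sum_{j=0}^J\frac{4^{-j}2^{2jd}}{\rho_j\epsilon^2}=\frac{\Sigma_J^2}{\epsilon^2}.
\]
Let $Z^{(t)}$ be the average of these estimates over the $X_i$ of the batch, minus their average over the $Y_i$. Lemma~\ref{lem:risk} bounds the risk by a constant times $2^{-2J\alpha}+\Sigma_J^2/(n\epsilon^2)$. Choosing $J\ge J_0$ with $2^{2J(\alpha-1+d)}\asymp n\epsilon^2$ gives the stated rate.

\paragraph{Lower bound.}
We follow the method of \citet{DJW}. Let $J\ge0$ be the largest integer with $\Sigma_J2^{J(2\alpha-1+d)}\le n\epsilon^2$. Use the hypercube of Lemma~\ref{lem:assouad}, with $\mathcal J=\{J\}$ if $d\ge2$ and $\mathcal J=\{0,\dots,J\}$ if $d=1$. For a small constant $c>0$, set
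\[
\gamma_j^2=\omega\,8^{-j},\qquad\omega=\frac{c\,\Sigma_J}{n\epsilon^2}.
\]
The square of the sum in \eqref{eq:feasible} is $\lesssim\omega\,2^{J(2\alpha-1+d)}\le c$, so the hypotheses are admissible. The weights $w_\lambda=4^{|\lambda|}\gamma_{|\lambda|}^2=\omega\,2^{-|\lambda|}$ have total $\asymp\omega\Sigma_J$.

Fix $\theta$ and let $\varphi_\lambda=(p_\theta-p_{\theta^\lambda})/(4^{|\lambda|}\gamma_{|\lambda|})$. Then
\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\Lambda^\circ}\Big(\int g\,\varphi_\lambda\Big)^2\lesssim\|g\|_2^2\qquad\text{for all }g\in L^2(\Omega).
\end{equation}
For $d\ge2$, this holds because the $\varphi_\lambda$ have disjoint supports and bounded $L^2$ norms. For $d=1$, we have $\varphi_\lambda=\pm4^{-|\lambda|}\psi_\lambda''$. Property (W2) with $s=2$ then gives $\|\sum b_\lambda\varphi_\lambda\|_2^2\lesssim\sum b_\lambda^2$, and \eqref{eq:bessel} follows by duality.

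We now apply the chain rule for the Kullback--Leibler divergence to the transcript. The holders of the $Y_i$ contribute nothing, since $Q$ is fixed. Consider a holder of some $X_i$ and condition on the earlier messages. Fix $x_0\in\Omega$. The channel has a jointly measurable density $\mathsf k(y\mid x)\in[e^{-\epsilon},e^\epsilon]$ with respect to $\mathsf K(\cdot\mid x_0)$. Bounding $\KL$ by $\chi^2$, the conditional divergence between the laws of the message under $\theta$ and $\theta^\lambda$ is at most
\[
e^\epsilon\,16^{|\lambda|}\gamma_{|\lambda|}^2\int\Big(\int_\Omega\big(\mathsf k(y\mid x)-1\big)\varphi_\lambda(x)\,dx\Big)^2\,\mathsf K(dy\mid x_0),
\]
where we used $\int\varphi_\lambda=0$. Note that $w_\lambda16^{|\lambda|}\gamma_{|\lambda|}^2=\omega^2$ and $|\mathsf k-1|\le2\epsilon$. Multiply by $w_\lambda$ and sum over $\lambda$ using \eqref{eq:bessel}. Then average over the earlier messages under $\theta$, and sum over the holders. By data processing,
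\[
\sum_{\lambda\in\Lambda^\circ}w_\lambda\KL(\Prob_\theta,\Prob_{\theta^\lambda})\lesssim n\epsilon^2\omega^2=c\,\omega\Sigma_J .
\]
Finally, $\TV\le\sqrt{\KL/2}\le\frac12+\frac14\KL$. For small $c$, Lemma~\ref{lem:assouad} therefore gives $\Risk(\hat T)\gtrsim\omega\Sigma_J\asymp\Sigma_J^2/(n\epsilon^2)$. By the choice of $J$, we have $\Sigma_J\asymp\ln(e+n\epsilon^2)$ if $d=1$, and $\Sigma_J^2\asymp(n\epsilon^2)^{\frac{d-1}{\alpha-1+d}}$ if $d\ge2$. This is the stated rate. \qed

\end{document}
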